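# The sharp $L^p$ triangle inequality for many functions and for two operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanisvili and Mooney found the best bound for $\|f+g\|_p$ in terms of $\|f\|_p$, $\|g\|_p$ and $\|fg\|_{p/2}$, and asked for an extension to many functions. For every $N$ and every real $p\ne0$, we find the exact range of $\|f_1+\dots+f_N\|_p^p$ given $\sum\|f_j\|_p^p$ and $\sum_{i<j}\|f_if_j\|_{p/2}^{p/2}$. We prove the Carlen–Frank–Lieb inequality with its conjectured optimal exponent for all $N\ge3$ and $p>1$. We also extend the Ivanisvili–Mooney inequality to positive Schatten class operators for all $p\ge2$.

## 1. Introduction

Let $N\ge2$, $n=N-1$ and $p\ne0$. Let $f_1,\dots,f_N$ be nonnegative measurable functions with $0<S:=\sum_j\int f_j^p<\infty$. For $p<0$ the functions take values in $(0,\infty]$, and $\infty^p=0$. Put
$$
R=\frac1S\int\Big(\sum_j f_j\Big)^p,\qquad
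\kappa=\frac1S\int\Big(\sum_j f_j^{p/2}\Big)^2=1+\frac2S\sum_{i<j}\int(f_if_j)^{p/2}\in[1,N].
$$
Bounding $R$ in terms of pairwise overlaps is a problem that goes back to Carbery [2].

### Previous results

**Two functions.** Choose $a,b$ with $a^p+b^p=\int(f^p+g^p)$ and $(ab)^{p/2}=\int(fg)^{p/2}$. The main theorem of Ivanisvili and Mooney [10, Theorem 2.1], which refines [3], says that
$$
\int(f+g)^p\le(a+b)^p\qquad\text{for }p\in(0,1]\cup[2,\infty), \tag{1}
$$
with the reverse inequality for the other $p$.

**Many functions.** Question 3 of [10] asks for an extension to more functions. The partial answer there [10, Corollary 2.6] is
$$
R\ge1+(2^{p-1}-1)(\kappa-1)\qquad\text{for }p\in(0,1]\cup[2,\infty), \tag{2}
$$
reversed for $1\le p\le2$. Carlen, Frank and Lieb [4] proved
$$
R\le(1+n\Gamma^r)^{p-1},\qquad \Gamma=\frac NS\int\Big(\frac1{Nn}\sum_{i\ne j}f_if_j\Big)^{p/2}, \tag{3}
$$
for $p>2$, reversed for $1<p<2$, with $r=\frac{2N}{2N+(p-2)(2N-1)}$. By Jensen's inequality one may replace $\Gamma$ by $(\kappa-1)/n$.

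For $N\ge3$ and $p>2$ they showed that (3) requires $r\le r_*$, where
$$
\frac1{r_*}=\frac p2+\frac{p-2}2\,\rho,\qquad \rho=\frac{\log N-\log(N-1)}{\log(N-1)-\log(N-2)}. \tag{4}
$$
Chen, de Dios Pont, Ivanisvili, Madrid and Wang [5] proved the conjectured inequality with $r=r_*$ for $N=3$ and $p\ge3$.

**Operators.** Carlen, Frank, Ivanisvili and Lieb [3] proposed, for positive $A,B$ in the Schatten class $\mathcal S_p$ and $p\ge2$, the inequality
$$
\operatorname{Tr}(A+B)^p\le\bigg(1+\Big(\frac{2\operatorname{Tr}A^{p/2}B^{p/2}}{\operatorname{Tr}(A^p+B^p)}\Big)^{2/p}\bigg)^{p-1}\operatorname{Tr}(A^p+B^p). \tag{5}
$$
They proved it for $p=2^k$.

There are also bounds in terms of other data. Chen, Ivanisvili, Madrid and Wang [6] use the operator norm of a matrix of overlaps, and Aghajani and Kinnunen [1] use quantities such as $\int fg^{p-1}$.

### New results

The values of $\kappa$ and $R$ for the constant functions $(1,t,\dots,t)$ are
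$$
\kappa_n(t)=\frac{(1+nt^{p/2})^2}{1+nt^p},\qquad R_n(t)=\frac{(1+nt)^p}{1+nt^p},
$$
extended by continuity to $t=0$. On $[0,1]$ the function $\kappa_n$ increases to $N$, starting from $1$ if $p>0$ and from $n$ if $p<0$. Define $\Phi$ on $[1,N]$ as follows:

- $\Phi(\kappa_n(t))=R_n(t)$ for $0\le t\le n^{-2}$;
- $\Phi$ is affine on $[\kappa_n(n^{-2}),N]$, and $\Phi(N)=N^{p-1}$;
- if $p<0$, then $\Phi=0$ on $[1,n]$.

For $p>0$, let $L$ be the piecewise affine interpolant of $L(k)=k^{p-1}$, $k=1,\dots,N$. For $p<0$, let $L(\kappa)=N^{p-1}(\kappa-1)/n$.

**Theorem 1.** *For every $N\ge2$,*
$$
L(\kappa)\le R\le\Phi(\kappa)\qquad\text{if }p\in(0,1]\cup[2,\infty),
$$
*and both inequalities reverse if $p\in(-\infty,0)\cup[1,2]$. Every pair $(\kappa,R)$ allowed by these inequalities is attained on $[0,1]$ with Lebesgue measure, even by functions with equal norms and equal pairwise overlaps.*

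For $N=2$ the bound by $\Phi$ is exactly (1). The affine piece of $\Phi$ appears only for $N\ge3$. Inequality (2) is the first segment of $L$, so for $p\neq1,2$ it is strictly improved whenever $\kappa>2$. For $p>2$ and $\kappa\to1$, the excess $\Phi(\kappa)-1$ has order $(\kappa-1)^{2/p}$, whereas (3) gives only $(\kappa-1)^r$, with $r<2/p$ when $N\geq3$.

**Theorem 2.** *Let $N\ge3$. With $r=r_*$, inequality (3) holds for all $p>2$, and its reverse holds for all $1<p<2$. In both ranges the exponent is optimal.*

**Theorem 3.** *Let $p\ge2$, and let $A,B\in\mathcal S_p$ be positive. Define $a\ge b\ge0$ by*
$$
a^p+b^p=\operatorname{Tr}(A^p+B^p),\qquad (ab)^{p/2}=\operatorname{Tr}A^{p/2}B^{p/2}.
$$
*Then $\operatorname{Tr}(A+B)^p\le(a+b)^p$. Consequently (5) holds for all $p\ge2$. The operator version of (1) is false for $0<p<1$, and that of its reverse is false for $1<p<2$.*

The bound is attained by $1\times1$ matrices. Inequality (5) follows from it by applying the scalar case of (5), which is [3, Theorem 1.3], to $a$ and $b$.

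Theorem 1 is optimal for the data $(S,\kappa)$. We do not determine the range of $R$ when all norms and overlaps are prescribed separately, and we do not treat three or more operators.

## 2. Proof of Theorem 1

For $p=1$ we have $L=R=\Phi=1$, and for $p=2$ we have $L=R=\Phi=\kappa$. Exclude these cases and put
$$
\varepsilon=\begin{cases}+1,&p\in(0,1)\cup(2,\infty),\\-1,&p\in(-\infty,0)\cup(1,2).\end{cases}
$$
We must show that $\varepsilon L(\kappa)\le\varepsilon R\le\varepsilon\Phi(\kappa)$.

### 2.1. Three lemmas

The first lemma is known in various forms [7, 8, 14]. We include a proof.

**Lemma 4.** *Let $\phi\in C^3(0,\infty)$ with $\phi'''>0$, and let*
$$
\Sigma=\Big\{u\in[0,\infty)^N:\ \sum u_j=m_1,\ \sum u_j^2=m_2\Big\}\ne\emptyset .
$$
*Suppose that $\phi$ is continuous at $0$, or that $\Sigma\subset(0,\infty)^N$. Up to order, every maximizer of $\sum\phi(u_j)$ on $\Sigma$ has the form $(a,b,\dots,b)$, and every minimizer has the form $(a,\dots,a,b,0,\dots,0)$, possibly with no zeros. Here $a\ge b\ge0$.*

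*Proof.* Given three coordinates $x\le y\le z$, consider the equation $(s-x)(s-y)(s-z)=\eta$. It has three distinct positive roots $s_i(\eta)$ in each of two situations:

1. $0\le x<y\le z$ and $\eta>0$ is small;
2. $0<x\le y<z$ and $\eta<0$ is close to $0$.

The roots have the same sum and sum of squares as $x,y,z$, and tend to them as $\eta\to0$. By the mean value theorem for divided differences,
$$
\frac d{d\eta}\sum_i\phi(s_i)=\sum_i\frac{\phi'(s_i)}{\prod_{j\ne i}(s_i-s_j)}=\frac{\phi'''(\xi)}2>0 .
$$
So a maximizer contains no triple of the first kind, and a minimizer contains none of the second kind. This gives the stated forms. ∎

**Lemma 5.** *Let $p\notin\{0,1,2\}$, $c,d>0$, and $c_0,c_1,c_2\in\mathbb R$. The function*
$$
D(t)=(c+dt)^p-c_0-c_1t^{p/2}-c_2t^p
$$
*has at most four zeros in $(0,\infty)$, counted with multiplicity. It has at most three if $p>0$ and $D(0)=0$.*

*Proof.* We have $D'(t)=pt^{p-1}E(1/t)$, where $E(s)=d(cs+d)^{p-1}-\frac{c_1}2s^{p/2}-c_2$. Moreover,
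$$
E'(s)=s^{p/2-1}\Big[cd(p-1)\big(c\sqrt s+d/\sqrt s\big)^{p-2}-\frac{pc_1}4\Big].
$$
The bracket vanishes only where $c\sqrt s+d/\sqrt s$ takes one particular value. This is a quadratic equation in $\sqrt s$, so $E'$ has at most two zeros with multiplicity. By Rolle's theorem, $E$ and hence $D'$ have at most three. Both claims follow from Rolle's theorem again. ∎

**Lemma 6.** *The function $\varepsilon\Phi$ is concave, and $\varepsilon R_n(t)\le\varepsilon\Phi(\kappa_n(t))$ for $0\le t\le1$.*

*Proof.* Write $\tau=t^{p/2}$. Then
$$
\kappa_n'=\frac{pn\tau(1+n\tau)(1-\tau)}{t(1+nt^p)^2},\qquad
R_n'=\frac{pn(1+nt)^{p-1}(1-t^{p-1})}{(1+nt^p)^2}. \tag{6}
$$
For $0<t<1$ we have $p(1-\tau)>0$, so $\kappa_n'>0$. The slope of the curve $(\kappa_n,R_n)$ is
$$
\lambda(t)=\frac{R_n'}{\kappa_n'}=\frac{t(1+nt)^{p-1}(1-t^{p-1})}{\tau(1+n\tau)(1-\tau)} .
$$
Logarithmic differentiation gives
$$
\frac{t\lambda'}{\lambda}=(1+nt^p)\Big[\frac{p/2}{(1+n\tau)(1-\tau)}-\frac{p-1}{(1+nt)(1-t^{p-1})}\Big].
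$$
Equivalently,
$$
\lambda'=\frac{p(1+nt)^{p-2}(1+nt^p)}{2\tau(1+n\tau)(1-\tau)}\Big(M(n)-\frac{2(p-1)}p\Big),\qquad
M(v):=\frac{1-t^{p-1}}{1-\tau}\cdot\frac{1+vt}{1+v\tau}.
$$
The prefactor in $\lambda'$ is positive. For $v>0$, the derivative $M'(v)$ has the sign of $(1-t^{p-1})(t-\tau)/(1-\tau)$. This sign is $\varepsilon$ in each of the four ranges of $p$.

Now suppose also that $t\le n^{-2}$. Then $\varepsilon M(n)\le\varepsilon M(t^{-1/2})$. With $t=e^{-4x}$,
$$
M(t^{-1/2})=\frac{2\sinh((p-1)x)\cosh x}{\sinh px}=1+\frac{\sinh((p-2)x)}{\sinh px}.
$$
Setting $\theta=1-2/p$ and $z=|p|x>0$, we obtain
$$
M(t^{-1/2})-\frac{2(p-1)}p=\frac{\sinh\theta z}{\sinh z}-\theta .
$$
Since $\sinh z/z$ increases on $(0,\infty)$, this is negative for $\theta\in(-\infty,-1)\cup(0,1)$ and positive for $\theta\in(-1,0)\cup(1,\infty)$. Its sign is therefore $-\varepsilon$. Hence
$$
\varepsilon\lambda'(t)<0\qquad\text{for }0<t\le n^{-2},\ t<1. \tag{7}
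$$

So $\varepsilon\Phi$ is concave on its curved piece. For $p<0$ we have $\lambda>0$, so attaching the zero piece on the left keeps $\Phi$ convex. This completes the case $n=1$.

Let $n\ge2$, $t_*=n^{-2}$ and $\tau=n^{-p}$. Direct substitution gives
$$
N-\kappa_n(t_*)=\frac{n(1-\tau)^2}{1+n\tau^2},\qquad
N^{p-1}-R_n(t_*)=\frac{N^{p-1}(1-\tau)(1-n\tau)}{1+n\tau^2},
$$
$$
\lambda(t_*)=\frac{N^{p-1}(1-n\tau)}{n(1-\tau)}.
$$
Thus the affine piece $\alpha+\beta\kappa$ of $\Phi$ is tangent to the curve at $t_*$, and $\varepsilon\Phi$ is concave.

Finally, let $e(t)=R_n(t)-\alpha-\beta\kappa_n(t)$. It vanishes to at least second order at $t_*$, and also at $1$ by (6). Lemma 5 applies to $(1+nt^p)e(t)$. So both zeros are exactly double, there are no others, and $e$ does not change sign. By (7), $e''(t_*)=\lambda'(t_*)\kappa_n'(t_*)$ has sign $-\varepsilon$. Therefore $\varepsilon e\le0$, which is the remaining inequality on $[t_*,1]$. ∎

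### 2.2. The pointwise inequalities

For a vector $x=(x_1,\dots,x_N)$, let $\kappa(x)$ and $R(x)$ be the quantities computed on a one-point space. Put $u_j=x_j^{p/2}$ and $q=2/p$. Then
$$
\kappa(x)=\frac{(\sum u_j)^2}{\sum u_j^2},\qquad R(x)=\frac{(\sum u_j^q)^p}{\sum u_j^2}.
$$
In all four ranges of $p$, the function $\phi(u)=\varepsilon u^q$ has $\phi'''>0$.

**The case $p>0$.** By Lemma 4, for fixed $\kappa(x)$ the quantity $\varepsilon R(x)$ is largest at a multiple of $(1,t,\dots,t)$ with $0\le t\le1$. Lemma 6 then gives $\varepsilon R(x)\le\varepsilon\Phi(\kappa(x))$.

It is smallest at a multiple of $(1,\dots,1,s,0,\dots,0)$, with $k$ ones, $1\le k\le n$ and $0\le s\le1$. This vector has $\kappa\in[k,k+1]$. On that interval write $L(\kappa)=\alpha+\beta\kappa$, so that $\beta=(k+1)^{p-1}-k^{p-1}$. We must show that $\varepsilon D\ge0$, where
$$
D(s)=(k+s)^p-\alpha(k+s^p)-\beta(k+s^{p/2})^2 .
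$$
We have $D(0)=D(1)=D'(1)=0$. As $s\to0$,
$$
D(s)=pk^{p-1}s-2k\beta s^{p/2}+O(s^2+s^p).
$$
The first term dominates if $p>2$ and the second if $p<2$. Since $\beta$ has the sign of $p-1$, we get $\varepsilon D>0$ for small $s>0$.

The same holds for large $s$. If $k=1$, this follows from $D(s)=s^pD(1/s)$. If $k\ge2$, then $s^{-p}D(s)\to1-\alpha-\beta$, which has sign $\varepsilon$ because $\varepsilon\kappa^{p-1}$ is strictly convex.

So $D$ has an even number of positive zeros, counted with multiplicity. By Lemma 5 it has at most three. The double zero at $1$ is therefore the only one, and $\varepsilon D\ge0$.

**The case $p<0$.** If $\kappa(x)\le n$, then $R(x)\ge0=\Phi(\kappa(x))$. If $\kappa(x)>n$, the corresponding set $\Sigma$ lies in $(0,\infty)^N$ by the Cauchy–Schwarz inequality. On $\Sigma$, the quantity $R$ is an increasing function of $\sum\phi(u_j)$. It is thus smallest at $u=(a,\dots,a,b)$ with $a\ge b>0$. There $x$ is a multiple of $(t,\dots,t,1)$ with $t\le1$, so Lemma 6 gives $R(x)\ge\Phi(\kappa(x))$.

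For the other bound, apply the arithmetic–geometric mean inequality twice:
$$
\Big(\sum x_j\Big)^p\le N^p\prod_ju_j^{2/N}\le\frac{N^{p-1}}n\sum_{i\ne j}u_iu_j .
$$
This says that $R(x)\le L(\kappa(x))$.

### 2.3. Integration and sharpness

As in [3, 10], we finish with Jensen's inequality. The pair $(\kappa,R)$ is the average of its pointwise values with respect to the probability density $S^{-1}\sum f_j^p$. Since $\varepsilon\Phi$ is concave and $\varepsilon L$ is convex, both inequalities follow.

The set of pairs attained on $[0,1]$ is convex: place suitable multiples of two configurations on the two halves of the interval. Constant functions attain the following points:

- $(\kappa_n(t),R_n(t))$ for $0<t\le1$;
- $(k,k^{p-1})$ for $1\le k\le N$, when $p>0$;
- $(1,0)$ and $(n,0)$, when $p<0$, using the values $1$ and $\infty$.

Their convex hull contains both graphs, hence the whole region between them. Placing all $N!$ permutations of a configuration on intervals of equal length equalizes the norms and the overlaps without changing $(\kappa,R)$. ∎

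## 3. Proof of Theorem 2

Let $p>1$, $p\ne2$ and $N\ge3$. Write $\{z\}$ for the fractional part of $z$, and put $\omega(z)=\{z\}(1-\{z\})$.

The function $\omega$ is subadditive. Indeed, for $y,z\in[0,1]$ the difference $\omega(y)+\omega(z)-\omega(y+z)$ equals $2yz$ if $y+z\le1$, and $2(1-y)(1-z)$ otherwise. Subadditivity will reduce the $N$-variable problem to the following inequality in one variable.

**Lemma 7.** *For $y\ge0$ let*
$$
K(y)=\frac{py-y^p}{p-1},\qquad G(y)=\frac{2y-y^2-K(y)}{p-2}.
$$
*Then $\omega(K(y))\le2p\,G(y)$.*

*Proof.* We have $K\le1$ everywhere, $K\ge0$ on $[0,1]$, and
$$
G=y\int_y^1\frac{1-t^{p-2}}{p-2}\,dt,\qquad 1-K=(1-y)^2+(p-2)G. \tag{8}
$$
The case $y=0$ is trivial.

*Case $y\ge1$.* Taylor's formula gives $1-K=\frac p2\xi^{p-2}(1-y)^2$ for some $\xi\ge1$. For either sign of $p-2$, (8) yields
$$
G=\frac{1-\frac2p\xi^{2-p}}{p-2}(1-K)\ge\frac{1-K}p\ge\frac{\omega(K)}p .
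$$
The last step uses $\omega(K)\le\operatorname{dist}(K,\mathbb Z)$.

*Case $0<y<1$ and $p>2$.* We first show that $G\ge y(1-y)^2/p$.

If $p\le3$, then $1-t^{p-2}\ge(p-2)(1-t)$, which gives $G\ge y(1-y)^2/2$. If $p\ge3$, then $(1-t^{p-2})/(1-t)$ is nondecreasing. Its average over $[y,1]$ with weight $1-t$ is at least the corresponding average over $[0,1]$, which is $2(p-2)/(p-1)$. This gives $G\ge y(1-y)^2/(p-1)$.

Now (8) gives $y(1-K)\le pG+(p-2)G=2(p-1)G$. Since $K\le py/(p-1)$, we get $K(1-K)\le2pG$.

*Case $0<y<1$ and $1<p<2$.* The inequality $1-t^{2-p}\ge(2-p)(1-t)$ shows that the integrand in (8) is at least $(1-t)t^{p-2}$. Both factors decrease, so Chebyshev's integral inequality gives
$$
G\ge y\,\frac{1-y}2\int_y^1t^{p-2}\,dt=\frac{(1-y)(K-y)}2\ge\frac{K(1-y)^2}2\ge\frac{K(1-K)}2 .
$$
The last two steps use $K\le1$ and (8). ∎

**The pointwise inequality.** Let $x_j\ge0$ with $\sum x_j=1$. If only one coordinate is nonzero, (3) is an equality. Otherwise the numbers
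$$
\sigma=\Big(\sum x_j^p\Big)^{1/(p-1)},\qquad\sigma_2=\sum x_j^2
$$
both lie in $[1/N,1)$. For $y_j=x_j/\sigma$ we have $\sum y_j=\sum y_j^p=1/\sigma$. Hence
$$
\sum K(y_j)=\frac1\sigma,\qquad\sum G(y_j)=\frac{\sigma-\sigma_2}{(p-2)\sigma^2}.
$$
Lemma 7 and subadditivity give $\frac{2p}{p-2}(\sigma-\sigma_2)\ge\sigma^2\omega(1/\sigma)$. The derivative of $-\log(1-s)$ is at least $N/n$ on $[1/N,1)$. So the mean value theorem gives
$$
\frac p{p-2}\log\frac{1-\sigma_2}{1-\sigma}\ge\frac N{2n}\,\sigma^2\omega(1/\sigma). \tag{9}
$$

Put
$$
w=\frac{1-\sigma}{n\sigma},\qquad\ell(\sigma)=\log(N\sigma)+\rho\log w .
$$
By (4), $0<\rho<1$ and $\ell(1/N)=\ell(1/n)=0$. Also
$$
-\ell''(\sigma)=\frac{1-\rho}{\sigma^2}+\frac\rho{(1-\sigma)^2}>0 .
$$
Thus $\ell\le0$ on $[1/n,1)$. On $[1/N,1/n]$ both $\sigma$ and $1-\sigma$ are at least $1/N$, so $-\ell''\le N^2$. On that interval, therefore,
$$
\ell(\sigma)\le\frac{N^2}2\Big(\sigma-\frac1N\Big)\Big(\frac1n-\sigma\Big)=\frac N{2n}\,\sigma^2\omega(1/\sigma).
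$$
In both cases $\ell(\sigma)$ is at most the left side of (9).

For the vector $x$ we have
$$
R=(1+nw)^{p-1},\qquad
\Gamma=N\sigma^{1-p}\Big(\frac{1-\sigma_2}{Nn}\Big)^{p/2}=(N\sigma)^{1-p/2}\,w^{p/2}\Big(\frac{1-\sigma_2}{1-\sigma}\Big)^{p/2}.
$$
Consequently,
$$
\log\Gamma-\frac{\log w}{r_*}=\frac{p-2}2\Big[\frac p{p-2}\log\frac{1-\sigma_2}{1-\sigma}-\ell(\sigma)\Big].
$$
The bracket is nonnegative and $r_*>0$. So $w\le\Gamma^{r_*}$ for $p>2$, and $w\ge\Gamma^{r_*}$ for $p<2$. This is the pointwise form of the theorem.

**Integration.** For $p>2$ this step also appears in [5]. The pointwise values of $\Gamma$ lie in $[0,1]$, because $\sigma,\sigma_2\ge1/N$. Let $h(\Gamma)=(1+n\Gamma^{r_*})^{p-1}$. On $(0,1]$ we have $h'>0$ and
$$
\frac{\Gamma h''}{h'}=r_*(p-2)\Big(\frac{n\Gamma^{r_*}}{1+n\Gamma^{r_*}}-\frac{1+\rho}2\Big).
$$
Concavity of $\log(1+s)$ gives $\rho\ge(n-1)/n$. Hence $(1+\rho)/2\ge n/N$, and the last factor is nonpositive. So $h$ is concave on $[0,1]$ for $p>2$ and convex for $1<p<2$. Jensen's inequality with the density $S^{-1}\sum f_j^p$ now proves the inequalities.

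**Optimality.** At $x=(1/n,\dots,1/n,0)$ we have $\sigma=\sigma_2=1/n$. Equality holds there, with $0<\Gamma<1$. So no larger $r$ works for $p>2$, and no smaller $r$ works for $1<p<2$. ∎

## 4. Proof of Theorem 3

We use three published results about Hermitian matrices.

- **Golden–Thompson** (see [15]): $\operatorname{Tr}e^{X+Y}\le\operatorname{Tr}e^Xe^Y$.
- **Lieb–Thirring** (see [15]): $\operatorname{Tr}(YXY)^s\le\operatorname{Tr}Y^sX^sY^s$ for $X,Y\ge0$ and $s\ge1$.
- **Heinävaara** [9, Theorem 1.4]: for Hermitian $A,B$ there is a positive measure $\mu$ on $\mathbb R^2$ such that
$$
\operatorname{Tr}\,(H\psi)(sA+tB)=\int\psi(sx+ty)\,d\mu(x,y),\qquad H\psi(z)=\int_0^1\psi(zv)\frac{1-v}v\,dv .
$$
This holds for all real $s,t$ and all measurable $\psi$ such that $\psi(0)=0$ and $\psi(z)/z$ is locally integrable.

**Reductions.** The numbers $a,b$ are determined by
$$
a^{p/2}\pm b^{p/2}=\|A^{p/2}\pm B^{p/2}\|_2 .
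$$
The finite rank spectral truncations of $A$ and $B$ converge in $\mathcal S_p$, and their $p/2$-th powers converge in $\mathcal S_2$. So it suffices to treat matrices, and by continuity positive definite matrices. Then $b>0$. If $a=b$, then $A=B$ and equality holds. We may thus assume $a>b>0$.

Let $(e_i)$ and $(e_j')$ be orthonormal eigenbases of $A$ and $B$, with eigenvalues $\alpha_i$ and $\beta_j$. Following Nussbaum and Szkoła [13], let $\pi$ be the measure $\sum_{i,j}|\langle e_i,e_j'\rangle|^2\delta_{(\alpha_i,\beta_j)}$. Then
$$
\int x^sy^t\,d\pi=\operatorname{Tr}A^sB^t\qquad(s,t\ge0). \tag{10}
$$

**Step 1: $3<p<4$.** By scaling,
$$
z^p=c_p\int_0^\infty\Big(e^{-sz}-\sum_{k=0}^3\frac{(-sz)^k}{k!}\Big)s^{-p-1}\,ds\qquad(z\ge0).
$$
Here $c_p>0$, because the integrand is positive for $z>0$. By cyclicity of the trace and (10), $\operatorname{Tr}(A+B)^k=\int(x+y)^k\,d\pi$ for $k=0,1,2,3$. Golden–Thompson gives $\operatorname{Tr}e^{-s(A+B)}\le\int e^{-s(x+y)}\,d\pi$. Therefore
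$$
\operatorname{Tr}(A+B)^p\le\int(x+y)^p\,d\pi\le(a+b)^p, \tag{11}
$$
where the last step is (1) together with (10).

For integer $p$, the first inequality in (11) is the noncommutative binomial theorem of Kumar and Meka [11], which gives another route to those cases. For $2<p<3$, however, the Golden–Thompson argument gives the *reverse* of that inequality. In that range we use Heinävaara's measure as well as $\pi$.

**Step 2: $2<p<3$.** Let $m(x,y)=x^{p-1}y+xy^{p-1}$. We claim that there are constants $c_0>0$, $c_1>1$ and $d_1,d_2\in\mathbb R$ such that, for all $x,y\ge0$,
$$
c_0(x+y)^p\le(c_1-1)(x^p+y^p)+c_1\,m(x,y), \tag{12}
$$
$$
m(x,y)\le d_1(x^p+y^p)+d_2(xy)^{p/2}, \tag{13}
$$
with equality in both at $(a,b)$.

For (12), normalize $x+y=1$ and write $x/y=e^{2v}$ with $v>0$. Both $P=x^p+y^p$ and $Q=x^{p-1}+y^{p-1}$ increase with $v$, and
$$
\frac{dP}{dQ}=\frac p{p-1}\cdot\frac{x^{p-1}-y^{p-1}}{x^{p-2}-y^{p-2}}
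=\frac p{2(p-1)}\Big(1+\frac{\tanh v}{\tanh((p-2)v)}\Big)>1 .
$$
For $0<\theta<1$, the logarithmic derivative of $\tanh v/\tanh\theta v$ is $2/\sinh2v-2\theta/\sinh2\theta v<0$. Hence $P$ is a concave function of $Q$.

Its tangent line at the point corresponding to $(a,b)/(a+b)$ gives $P\le c_1Q-c_0$ with $c_1>1$. Since $Q\ge P>0$ at the point of tangency, $c_0>0$. Using $Q=P+m$ and homogenizing, we obtain (12).

For (13), write $(x/y)^{p/2}=e^v$ with $v>0$, and let $\theta=1-2/p\in(0,1)$. Then
$$
x^p+y^p=2(xy)^{p/2}\cosh v,\qquad m(x,y)=2(xy)^{p/2}\cosh\theta v .
$$
The function $\cosh\theta v$ is a concave function of $\cosh v$, since the slope $\theta\sinh\theta v/\sinh v$ decreases. The tangent line at the point corresponding to $(a,b)$ gives (13). Both inequalities extend to all $x,y\ge0$ by symmetry and continuity.

Now apply Heinävaara's theorem with $\psi(z)=(z_\pm)^p$, for which $H\psi=\psi/(p(p+1))$. Put $\nu=p(p+1)\mu$. The choice $(z_-)^p$, with $(s,t)=(1,0)$ and $(0,1)$, shows that $\nu$ is carried by $[0,\infty)^2$. The choice $(z_+)^p$ then gives
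$$
\operatorname{Tr}(sA+tB)^p=\int(sx+ty)^p\,d\nu\qquad(s,t\ge0).
$$
Take the right derivative in $t$ at $(1,0)$, and in $s$ at $(0,1)$. The difference quotients are dominated by the integrable function $p(x+y)^p$. Together with (10), this gives
$$
\int m\,d\nu=\operatorname{Tr}(A^{p-1}B+AB^{p-1})=\int m\,d\pi .
$$
Integrating (13) against $\pi$ shows that this common value is at most
$$
d_1(a^p+b^p)+d_2(ab)^{p/2}=m(a,b).
$$
Integrating (12) against $\nu$ now yields
$$
c_0\operatorname{Tr}(A+B)^p\le(c_1-1)(a^p+b^p)+c_1m(a,b)=c_0(a+b)^p .
$$

By Steps 1 and 2 and continuity in $p$, the inequality holds for all $p\in[2,4]$.

**Step 3: doubling.** We use the doubling idea of [3]. Suppose the inequality holds for some $p\ge2$, and let $a,b$ correspond to $A,B$ at the exponent $2p$. Then $a^2,b^2$ correspond to $A^2,B^2$ at the exponent $p$, so $\|A^2+B^2\|_p\le a^2+b^2$. By Lieb–Thirring,
$$
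\|AB\|_p^p=\operatorname{Tr}(BA^2B)^{p/2}\le\operatorname{Tr}A^pB^p=(ab)^p .
$$
Hence
$$
\|A+B\|_{2p}^2=\|(A+B)^2\|_p\le\|A^2+B^2\|_p+2\|AB\|_p\le(a+b)^2 .
$$
Starting from $[2,4]$, this covers every $p\ge2$.

**Step 4: failure for $0<p<2$, $p\ne1$.** Let $A,B$ be the orthogonal projections onto two unit vectors in $\mathbb C^2$ with inner product $1-\eta$. Then
$$
\operatorname{Tr}(A+B)^p=(2-\eta)^p+\eta^p,\qquad a^p,\,b^p=1\pm\sqrt{1-(1-\eta)^4}.
$$
Expanding as $\eta\downarrow0$,
$$
\operatorname{Tr}(A+B)^p-(a+b)^p=\eta^p-\frac{2^{p-1}(p-2)^2}p\,\eta+O(\eta^2).
$$
For small $\eta$ this is positive if $0<p<1$ and negative if $1<p<2$. In each case the sign is opposite to the one that holds for functions. ∎
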